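\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint}

\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sS}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Differences of arbitrary order on Lie groups]{Differences of arbitrary order and\\ function spaces on Lie groups}
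\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie groups, Triebel--Lizorkin spaces, Besov spaces, finite differences}

\begin{abstract}
We characterize by finite differences of any order the Triebel--Lizorkin and Besov spaces associated with a sub-Laplacian with drift, or more generally with a weighted subcoercive operator, on an arbitrary connected Lie group. All exponents $p,q\in(0,\infty]$ are allowed. We determine the exact range of positive smoothness in which the characterization holds, limiting cases included.
\end{abstract}
\maketitle

\section*{Introduction}

The smoothness of a function on Euclidean space can be read either from its heat extension or from its finite differences. For Sobolev spaces see R.~Strichartz \cite{Str}, and for the Triebel--Lizorkin and Besov scales see \cite{Tri,See,HN,HW}. Differences of order $m$ capture smoothness below $m$, provided that the smoothness exceeds a threshold determined by the integrability exponents. M.~Christ and A.~Seeger \cite{CS} showed that in the Triebel--Lizorkin scale this threshold must also involve the index $q$.

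On Lie groups with a sub-Riemannian structure, first order differences were used for Sobolev spaces in \cite{CRTN,BPTV}, and for Besov spaces on unimodular groups in \cite{Fen}. T.~Bruno, M.~M.~Peloso and M.~Vallarino \cite{BPV} introduced the spaces $F^{p,q}_\alpha$ and $B^{p,q}_\alpha$ of a sub-Laplacian with drift on a general Lie group. In \cite[Theorems 3.1 and 3.2]{BPV2} they described these spaces by first order differences when $0<\alpha<1$, with $p,q\in(1,\infty)$ for $F^{p,q}_\alpha$ and $p,q\in[1,\infty]$ for $B^{p,q}_\alpha$. On stratified groups, Besov spaces of higher smoothness can be described by differences built from the dilations \cite{Giu,BPV3}, but a general group has no dilations.

Bruno, M.~Calzi and Peloso \cite{BCP} recently extended these scales to weighted subcoercive operators. The closest work to ours is that of Calzi \cite{C2}, who studies differences in this generality for $p,q\ge1$. He obtains one of the two required inequalities for every order $m$. The reverse one is proved only for $m=1$ and, in the Besov scale, for $m=2$, and higher orders are left open. The range $\min(p,q)<1$, proposed in \cite{BPV2}, has been developed on groups of polynomial growth \cite{C4,C5}. Even there, the characterization by differences is left open in \cite{C5}.

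\medskip

Let $G$ be a connected Lie group with right Haar measure $\rho$, let $\chi$ be a continuous positive character, and let $d\mu_\chi=\chi\,d\rho$. Given linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ satisfying H\"ormander's condition, put
\[
\Delta_\chi=-\sum_{j=1}^\ell\big(X_j^2+(X_j\chi)(e)X_j\big).
\]
Let $B_t$ be the Carnot--Carath\'eodory ball of radius $t$ about the identity $e$, and let $d$ be the local dimension. We consider the differences
\[
\D_y^mf(x)=\sum_{i=0}^m(-1)^{m-i}\binom mi f(xy^i).
\]
Let $\alpha>0$ and $p,q,v\in(0,\infty]$. We prove that the $L^v$ means of $\D^m_yf$ over $y\in B_t$ characterize $F^{p,q}_\alpha$ \emph{if and only if}
\[
d\Big(\frac1{\min(p,q)}-\frac1{\max(v,1)}\Big)<\alpha<m
\]
(Theorem \ref{thmF}). We also prove that $\|\D_y^mf\|_{L^p(\mu_\chi)}$ characterizes $B^{p,q}_\alpha$ \emph{if and only if} $d(1/p-1)<\alpha<m$ (Theorem \ref{thmB}). The function $f$ is only assumed to be measurable, and there is no restriction on the growth of $G$. Both theorems hold for weighted subcoercive operators too.

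The main step is Proposition \ref{key}, which recovers smooth approximations of $f$ from its differences. Euclidean proofs for small exponents, such as that in \cite{HN}, rest on Whitney's inequality for polynomial approximation. Having no polynomials, we use a nonlinear iteration: at each scale we truncate the current error and then apply an averaging operator of the classical Jackson--Stechkin type. The remaining tools are adaptations of known ones. Our smooth expansions are modelled on \cite{FJ,HN}, Proposition \ref{analysis} uses the method of Str\"omberg--Torchinsky and Rychkov \cite{ST,Ry}, and the main counterexample is a deterministic version of the sparse random sums of \cite{CS}.

Section \ref{s1} fixes the setting, and Section \ref{s2} defines the spaces and decomposes their elements into smooth pieces. The characterizations are proved in Section \ref{s3}, and their sharpness in Section \ref{s4}. Section \ref{s5} deduces the density of test functions, and Section \ref{s6} contains some final remarks.

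\section{Basic facts and notation}\label{s1}

Let $\fg$ be the Lie algebra of left-invariant vector fields on $G$, and let $n=\dim G\ge1$. We write $dx$ for a left Haar measure $\lambda$ and $\fint$ for averages with respect to $\lambda$. The quasi-norm of $L^p(\mu_\chi)$ is denoted by $\|\cdot\|_p$. The density of $\mu_\chi$ with respect to $\lambda$ is a positive character. Convolution is given by
\[
f*g(x)=\int_Gf(y)g(y^{-1}x)\,dy=\int_Gf(xy)g(y^{-1})\,dy .
\]
The constants in $\lesssim$ and $\approx$ may depend on the fixed parameters, but not on functions, points or scales.

We treat two settings at once.
\begin{itemize}
\item[(A)] $\cL=\Delta_\chi$, $\nu=2$, and $G$ has the Carnot--Carath\'eodory distance.
\item[(B)] $\cL$ is a weighted subcoercive operator of degree $\nu$ on a filtered Lie group $G$ with its control distance \cite{ER,BCP}. We divide all degrees by the least degree of a nonzero vector field, so that this is $1$ and $\nu\ge2$.
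\end{itemize}
Write $|x|$ for the distance from $x$ to $e$, $B(x,t)$ for open balls, $B_t=B(e,t)$ and $V(t)=\lambda(B_t)$. We use only the following known facts.

\begin{itemize}
\item[(H1)] There are a basis $Y_1,\dots,Y_n$ of $\fg$ and weights $1=w_1\le\dots\le w_n$ such that $[Y_i,Y_j]\in\operatorname{span}\{Y_l:w_l\le w_i+w_j\}$. The operator $\cL$ is a linear combination of products $Y_{i_1}\cdots Y_{i_l}$ with $w_{i_1}+\dots+w_{i_l}\le\nu$.
\item[(H2)] The distance is left-invariant, induces the topology, and has relatively compact balls. Near the origin, $|\exp\sum c_iY_i|\approx\max|c_i|^{1/w_i}$. Thus $V(t)\approx t^d$ for bounded $t$, where $d=\sum w_i$. Moreover $V(t)\lesssim e^{Ct}$, and each positive character is $\lesssim e^{C|x|}$.
\end{itemize}
For $0<t\le1$ define the linear map $\theta_t$ of $\fg$ by $\theta_tY_i=t^{w_i}Y_i$, and set
\[
\Big\|\sum c_iY_i\Big\|_t=\max_it^{-w_i}|c_i|,\qquad
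\nabla_t^lg=\sup_{\|Z_1\|_t,\dots,\|Z_l\|_t\le1}|Z_1\cdots Z_lg|,\qquad\nabla_t^0g=|g|.
\]
Let $\cS$ be the space of smooth functions whose left-invariant derivatives all decay faster than every $e^{-C|x|}$, and let $\cS'$ be its dual.
\begin{itemize}
\item[(H3)] The semigroup $P_\tau=e^{-\tau\cL}$ is given by $P_\tau f=f*p_\tau$, and for all $l$ and $M$
\[
\nabla_t^lp_{t^\nu}(x)\lesssim_{l,M}t^{-d}e^{-M|x|/t},\qquad 0<t\le1 .
\]
\item[(H4)] $P_\tau$ acts on $\cS$ and on $\cS'$. In either space $\tau\mapsto P_\tau f$ is smooth on $[0,\infty)$, with derivative $-\cL P_\tau f=-P_\tau\cL f$. In particular $\int p_\tau\,d\lambda\to1$ as $\tau\to0$. If $f\in\cS'$, then $|P_\tau f(x)|\le C_f\tau^{-C_f}e^{C_f|x|}$ for $0<\tau\le1$.
\end{itemize}
In setting (A) one takes as $Y_i$ suitable commutators of the $X_j$, and as $w_i$ their lengths. For (H2) see \cite{NSW,VSCC}, and for (H3) see \cite[Lemma 1.1]{BPV2}. For setting (B), which contains (A), and for (H4), see \cite{ER,BCP} and the summary in \cite[Section 2]{C2}. The last bound in (H4) follows by testing $f$ on translates of $p_\tau$.

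By (H2), $t^{-d}\int_Ge^{-M|y|/t}\,dy\lesssim1$ for $0<t\le1$ when $M$ is large. By (H4), Taylor's formula holds in $\cS'$: for $k\ge1$ and $0\le\tau<T$,
\begin{equation}\label{taylor}
P_\tau f=\sum_{i<k}\frac{(T-\tau)^i}{i!}\cL^iP_Tf+\frac1{(k-1)!}\int_\tau^T(s-\tau)^{k-1}\cL^kP_sf\,ds .
\end{equation}

\begin{lem}\label{calc}
Let $m\ge1$ and $l,k\ge0$ be integers, and let $0<t\le1$.
\begin{itemize}
\item[(i)] If $g$ is smooth and $t\le s\le1$, then $\nabla_t^lg\le(t/s)^l\nabla_s^lg$ and $\nabla_s^lg\le(s/t)^{lw_n}\nabla_t^lg$. Also $\nabla_t^l(t^\nu\cL)^kg\lesssim\sum_{i\le l+\nu k}\nabla_t^ig$.
\item[(ii)] If $g$ is smooth and $y=\exp Y$ with $\|Y\|_t\lesssim1$, then
\[
\nabla_t^l[g(\cdot\,y)](x)\lesssim\nabla_t^lg(xy),\qquad
\nabla_t^l\D_y^mg(x)\lesssim\|Y\|_t^m\sup_{0\le s\le m}\nabla_t^{l+m}g(x\exp sY).
\]
\item[(iii)] There is a probability density $\psi\in C_c^\infty(\fg)$, independent of $t$ and $l$, such that $|\exp(s\theta_tY)|<t$ for $Y\in\supp\psi$ and $0\le s\le m$, and such that the following holds. Let $\E_t$ be the expectation in the variable $y=\exp\theta_tY$, where $Y$ has density $\psi$. For $g\in L^1_{\rm loc}$ and $1\le i\le m$, the function $x\mapsto\E_tg(xy^i)$ is smooth and
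\[
\nabla_t^l\big[\E_tg(\cdot\,y^i)\big](x)\lesssim\fint_{B(x,t)}|g| .
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the definitions and (H1).

By (H1), $\|[Y,Z]\|_t\lesssim\|Y\|_t\|Z\|_t$ uniformly in $t$. So in (ii) the map $\Ad(y^{-1})=e^{-\ad Y}$ is uniformly bounded for $\|\cdot\|_t$. The first estimate follows from $Z[g(\cdot\,y)]=(\Ad(y^{-1})Z)g(\cdot\,y)$. The second follows from the first and
\begin{equation}\label{Dint}
\D^m_{\exp Y}g(x)=\int_{[0,1]^m}Y^mg\big(x\exp((s_1+\dots+s_m)Y)\big)\,ds .
\end{equation}

In (iii), take $\psi$ supported sufficiently near $0$. The first assertion follows from (H2). With $\phi=i^{-n}\psi(\cdot/i)$ we have
\[
\E_tg(xy^i)=T_\phi g(x):=\int_\fg g(x\exp\theta_tY)\phi(Y)\,dY,\qquad |T_\phi g(x)|\lesssim\|\phi\|_\infty\fint_{B(x,t)}|g| ,
\]
because $\det\theta_t=t^d$. Put $\ad_tY=\theta_t^{-1}\ad(\theta_tY)\theta_t$ and $\Psi(z)=z/(e^z-1)$. The formula for the differential of $\exp$ gives
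\[
\exp(s\theta_tZ)\exp(\theta_tY)=\exp\theta_t\big(Y+s\Psi(\ad_tY)Z+O(s^2)\big).
\]
Integrating by parts, $(\theta_tZ)T_\phi g=T_{\phi'}g$ with $\phi'=-\operatorname{div}_Y\big(\phi\,\Psi(\ad_tY)Z\big)$. This holds for smooth $g$, and in general by approximation. The linear map $Y\mapsto\ad_tY$ is bounded uniformly in $t$. Hence so are all derivatives of $\Psi(\ad_tY)$ near $0$, and we may iterate.
\end{proof}

\section{Triebel--Lizorkin and Besov spaces and smooth expansions}\label{s2}

From now on $\alpha>0$ and $p,q\in(0,\infty]$, with the usual modifications when an exponent is infinite. For $H\ge0$ on $(0,1]\times G$ put
\begin{align*}
\|H\|_{\mathbf B}&=\Big(\int_0^1\big(t^{-\alpha}\|H(t,\cdot)\|_p\big)^q\frac{dt}t\Big)^{1/q},\\
\|H\|_{\mathbf F}&=\Big\|\Big(\int_0^1\big(t^{-\alpha}H(t,\cdot)\big)^q\frac{dt}t\Big)^{1/q}\Big\|_p&&(p<\infty),\\
\|H\|_{\mathbf F}&=\sup_{x\in G,\ s\le1}\Big(\fint_{B(x,s)}\int_0^s\big(t^{-\alpha}H(t,z)\big)^q\frac{dt}t\,dz\Big)^{1/q}&&(p=\infty).
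\end{align*}

\begin{defn}
Fix an integer $k>\alpha/\nu$ and let $W_t=(t^\nu\cL)^kP_{t^\nu}$. The spaces $F^{p,q}_\alpha$ and $B^{p,q}_\alpha$ consist of the $f\in\cS'$ for which, respectively,
\[
\|f\|_{F^{p,q}_\alpha}=\|P_{1/2}f\|_p+\big\||W_tf|\big\|_{\mathbf F},\qquad
\|f\|_{B^{p,q}_\alpha}=\|P_{1/2}f\|_p+\big\||W_tf|\big\|_{\mathbf B}
\]
is finite.
\end{defn}

With $k=[\alpha/\nu]+1$, this is the formula of \cite{BPV,BPV2} after a change of variable, now used for all $p,q>0$. The one exception is $F^{\infty,q}_\alpha$ with $q<\infty$, where we use a Carleson condition following \cite{FJ}; see also \cite{C3}. In \cite{BCP}, $P_1$ replaces $P_{1/2}$, which makes no difference because the spaces considered there embed in $L^p$. For $f\in C_c^\infty$ we have $|W_tf(x)|\lesssim_{f,M}t^{\nu k}e^{-M|x|}$ for all $M$, so both spaces contain $C_c^\infty$.

We write $X$ for either space, $\mathbf X$ for $\mathbf F$ or $\mathbf B$ accordingly, and
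\[
p_*=\begin{cases}\min(p,q)&\text{if }X=F^{p,q}_\alpha,\\ p&\text{if }X=B^{p,q}_\alpha,\end{cases}
\qquad\sigma=d\Big(\frac1{p_*}-1\Big)_+ .
\]
For a sequence $a=(a_j)_{j\ge0}$ of nonnegative functions, $\|a\|_\bx$ denotes the corresponding discrete quasi-norm. In the three cases above it is
\[
\Big(\sum_j(2^{j\alpha}\|a_j\|_p)^q\Big)^{\frac1q},\quad
\Big\|\Big(\sum_j(2^{j\alpha}a_j)^q\Big)^{\frac1q}\Big\|_p,\quad
\sup_{x,\ \kappa\ge0}\Big(\fint_{B(x,2^{-\kappa})}\sum_{j\ge\kappa}(2^{j\alpha}a_j)^q\Big)^{\frac1q}.
\]
Let $I_j=(2^{-j},2^{1-j}]$. If $H(t,\cdot)\le a_j$ for $t\in I_j$, $j\ge1$, then $\|H\|_{\mathbf X}\lesssim\|a\|_\bx$. Conversely, for finite $r\le\min(p,q)$, the inequalities of H\"older and Minkowski give
\begin{equation}\label{disc}
\|a\|_\bx\lesssim\|H\|_{\mathbf X}\qquad\text{if }a_0=0\text{ and }a_j^r\le\int_{I_j}H(t,\cdot)^r\frac{dt}t\quad(j\ge1).
\end{equation}

\subsection{Averages and majorants}
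Fix $N$, sufficiently large in terms of all the parameters, including the finitely many auxiliary exponents $r$ chosen below. Define
\[
\cG_j^ra(x)=\Big(2^{jd}\int_Ge^{-Nr2^j|y|}|a(xy)|^r\,dy\Big)^{1/r},\qquad
\cG_j^\infty a(x)=\sup_ye^{-N2^j|y|}|a(xy)| .
\]
We call $a\ge0$ \emph{$j$-regular} if $a(xy)\le e^{N2^j|y|}a(x)$ for all $x,y$. Such a function is either identically infinite or finite and continuous. Every $\cG_j^ra$ is $j$-regular. If $a$ is $j$-regular, then
\begin{align}
&2^{id}\int_Ge^{-2N2^i|y|}a(xy)\,dy\lesssim a(x)\quad(i\ge j),\qquad\cG_i^ra\lesssim a\quad(i>j),\label{fine}\\
&\cG_i^va\lesssim2^{(j-i)d(1/r-1/v)}\,\cG_i^ra\quad(i\le j,\ r\le v\le\infty).\label{coarse}
\end{align}
Indeed, \eqref{fine} is immediate. The case $v=\infty$ of \eqref{coarse} follows from $a(xy)^r\lesssim\fint_{B(xy,2^{-j})}a^r$, and the other cases from $\cG_i^va\le(\cG_i^\infty a)^{1-r/v}(\cG_i^ra)^{r/v}$. In particular $a\lesssim\cG_j^ra$.

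\begin{lem}\label{max}
Let $0<r<p_*$ and $\eps>0$. Then $\|b\|_\bx\lesssim\|a\|_\bx$ if
\[
b_j=\sum_{i\ge0}2^{(i-j)\alpha-\eps|i-j|}\,\cG^r_{\min(i,j)}a_i\qquad\text{or}\qquad b_j=\sum_{i\ge j}2^{(i-j)(\alpha-\eps)}a_i .
\]
\end{lem}

\begin{proof}
The power $\min(1,p,q)$ of $\|\cdot\|_\bx$ is subadditive, which settles the second case. For the first, replace $a_i$ by $2^{i\alpha}a_i$, so that we may take $\alpha=0$. It suffices to prove, for $h\in\mathbb Z$ and $l(j)=\min(j,j+h)$, that
\[
\big\|(\cG^r_{l(j)}a_{j+h})_j\big\|_\bx\lesssim(1+|h|)^{1/q}\|a\|_\bx ,
\]
where terms with $j+h<0$ are omitted. Write $(\cG_l^ra)^r=\cK_l(a^r)$, with $\cK_l$ a positive linear operator.

Right translation by $y$ has norm $\lesssim e^{C|y|}$ on $L^{p/r}(\mu_\chi)$. So Minkowski's inequality settles the Besov case, and the case $p=q=\infty$.

Consider the Triebel--Lizorkin case with $p<\infty$; here we follow the usual proof of Stein's inequality. For $c\ge0$,
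\[
\sup_l\cK_lc(x)\lesssim\sup_{t\le1}\fint_{B(x,t)}c+\int_Ge^{-Nr|y|/2}c(xy)\,dy .
\]
The right side is bounded on $L^P(\mu_\chi)$ for $1<P\le\infty$, by Vitali's lemma and Minkowski's inequality. The adjoints of the $\cK_l$ in $L^2(\mu_\chi)$ obey the same bound, since their kernels differ from those of $\cK_l$ by a character. For $1<P<\infty$, the map $(c_j)\mapsto(\cK_{l(j)}c_j)$ is therefore bounded on $L^P(\ell^\infty)$, by duality on $L^P(\ell^1)$, and by interpolation on $L^P(\ell^Q)$. Take $P=p/r$ and $Q=q/r$.

Finally let $p=\infty>q$. By H\"older's inequality $(\cG_l^ra)^q\lesssim\cK_l(a^q)$. If $l\ge\kappa$, Fubini's theorem gives
\[
\fint_{B(x,2^{-\kappa})}\cK_lc\lesssim2^{\kappa d}\int_Ge^{-Nr2^{\kappa-1}|y|}c(xy)\,dy .
\]
The right side is controlled by the supremum of the averages of $c$ over balls of radius $2^{-\kappa}$. Hence the indices $j$ with $l(j)\ge\kappa$ contribute $\lesssim\|a\|_\bx^q$ in total. There are at most $|h|$ other indices $j\ge\kappa$. For each of them $l(j)=j+h$, and $\cK_{j+h}(a_{j+h}^q)\lesssim\|a\|_\bx^q$ everywhere.
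\end{proof}

\begin{defn}
Fix a sufficiently large integer $n_0$. A \emph{smooth expansion} with \emph{majorant} $a$ is a sequence $(f_j)_{j\ge0}$ of smooth functions such that $a_j$ is $j$-regular, $\|a\|_\bx<\infty$, and $\nabla^l_{2^{-j}}f_j\le a_j$ for $0\le l\le n_0$.
\end{defn}

For a majorant we have $\|a_j\|_p\lesssim2^{-j\alpha}\|a\|_\bx$; when $p=\infty$ this uses regularity. Thus $\sum f_j$ converges absolutely almost everywhere, and
\begin{equation}\label{Lp}
\Big\|\sum f_j\Big\|_p\lesssim\|a\|_\bx .
\end{equation}
Regularity is easy to arrange. Suppose that, for arbitrary measurable $c_j$,
\begin{equation}\label{rough}
\sup_{B(x,2^{-j})}\nabla^l_{2^{-j}}f_j\le c_j(x)\qquad(x\in G,\ 0\le l\le n_0).
\end{equation}
By Lemma \ref{max}, $a_j=C\cG_j^rc_j$ with $r<p_*$ is then a majorant with $\|a\|_\bx\lesssim\|c\|_\bx$, provided that $\|c\|_\bx<\infty$.

\subsection{Analysis and synthesis}

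\begin{prop}\label{analysis}
Every $f\in X$ is the sum in $\cS'$ of a smooth expansion whose majorant satisfies $\|a\|_\bx\lesssim\|f\|_X$.
\end{prop}

\begin{proof}
Fix $0<r<\min(1,p,q)$. Put $U_t=W_tf$ for $t\le1$, and $U_t=P_{1/2}f$ for $t\in I_0=(1,2]$. Let $H_j=(\int_{I_j}|U_t|^r\,dt/t)^{1/r}$. By \eqref{disc}, $\|(H_j)\|_\bx\lesssim\|f\|_X$.

\step1 We claim that for all $l$, $M$, $j\ge0$ and $t\in I_j$,
\begin{equation}\label{repro}
\nabla^l_{2^{-j}}U_t(x)\lesssim_{l,M}2^{jd}\int_{I_j\cup I_{j+2}}\int_Ge^{-M2^j|y|}|U_s(xy)|\,dy\,\frac{ds}s .
\end{equation}
For $j\ge1$ and $s\in I_{j+2}$ we have $U_t=(t/s)^{\nu k}P_{t^\nu-s^\nu}U_s$, and $t^\nu-s^\nu\approx2^{-j\nu}$. For $j=0$ and $s\in I_2$ we have $s^\nu\le1/4$, and \eqref{taylor} gives
\[
U_t=\sum_{i<k}\frac{2^{-i}}{i!}\cL^iP_{1/2}U_t+\frac{s^{-\nu k}}{(k-1)!}\int_{1/2}^1\big(\tau-\tfrac12\big)^{k-1}P_{\tau-s^\nu}U_s\,d\tau .
\]
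In both cases, apply (H3) and average in $s$.

\step2 Define
\begin{align*}
a_{j,M}(x)&=\sup_{i\ge j}\ \sup_{t\in I_i,\ y\in G}2^{-M(i-j)}e^{-M2^j|y|}|U_t(xy)|,\\
R_{j,M}(x)&=\sum_{i\ge j}2^{id-Mr(i-j)}\int_Ge^{-Mr2^j|y|}H_i(xy)^r\,dy .
\end{align*}
Apply \eqref{repro} with $l=0$ at each level $i\ge j$, and write $|U_s|=|U_s|^{1-r}|U_s|^r$. The triangle inequality gives $a_{j,M}\lesssim_Ma_{j,M}^{1-r}R_{j,M}$. Hence
\begin{equation}\label{absorb}
a_{j,M}(x)^r\lesssim_MR_{j,M}(x)\qquad\text{whenever }a_{j,M}(x)<\infty .
\end{equation}
By (H4), applied to $f$ and $\cL^kf$, there is $M\ge N$, depending on $f$, for which all $a_{j,M}$ are finite. Thus $|U_t|^r\le C_fR_{i,M}\le C_fR_{i,N}$ for $t\in I_i$. Since
\[
2^{-Nr(i-j)}e^{-Nr2^j|y|}R_{i,N}(xy)\le R_{j,N}(x)\qquad(i\ge j),
\]
the function $a_{j,N}$ is finite wherever $R_{j,N}$ is. So \eqref{absorb} with $M=N$ holds everywhere, with a constant independent of $f$. As $N$ is large,
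\[
a_{j,N}\lesssim R_{j,N}^{1/r}\lesssim\sum_{i\ge j}2^{j-i}\,\cG_j^rH_i .
\]
Lemma \ref{max} now gives $\|(a_{j,N})_j\|_\bx\lesssim\|f\|_X$.

\step3 By \eqref{taylor}, $f=\sum_jf_j$ in $\cS'$, where
\[
f_0=\sum_{i<k}\frac1{i!}\cL^iP_{1/2}(P_{1/2}f),\qquad f_j=\frac\nu{(k-1)!}\int_{I_j}W_tf\,\frac{dt}t\quad(j\ge1).
\]
The function $a_{j,N}$ is $j$-regular. By \eqref{repro} with $M=2N$, and by (H3) when $j=0$, we have $\nabla^l_{2^{-j}}f_j\lesssim a_{j,N}$.
\end{proof}

\begin{prop}\label{synthesis}
Let $(f_j)$ be a smooth expansion with majorant $a$.
\begin{itemize}
\item[(i)] If $\alpha>\sigma$, then $\sum f_j$ converges absolutely in $L^1(e^{-N|x|}dx)\subset\cS'$, and $\|\sum f_j\|_X\lesssim\|a\|_\bx$.
\item[(ii)] If $K$ is a positive integer with $\alpha+\nu K>\sigma$ and only finitely many $f_j$ are nonzero, then $\|\sum(2^{-j\nu}\cL)^Kf_j\|_X\lesssim\|a\|_\bx$.
\end{itemize}
\end{prop}

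\begin{proof}
In case (i) put $K=0$. Choose $r\le1$ with $r<p_*$ and $d(1/r-1)<\alpha+\nu K$. Let $g_j=(2^{-j\nu}\cL)^Kf_j$, and let $t\in I_i$ with $i\ge1$.

If $j\le i$, we let $\cL^{k+K}$ act on $f_j$. By (H3) and \eqref{fine},
\[
|W_tg_j|\lesssim2^{(j-i)\nu k}a_j\lesssim2^{(j-i)\nu k}\,\cG_j^ra_j .
\]
If $j>i$, we let it act on the heat kernel. By \eqref{coarse},
\[
|W_tg_j|\lesssim2^{(i-j)\nu K}\,\cG_i^1a_j\lesssim2^{(j-i)(d(1/r-1)-\nu K)}\,\cG_i^ra_j .
\]
The latter bounds, with $i=0$, also hold for $P_{1/2}g_j$ for all $j\ge0$.

Since $\nu k>\alpha$, Lemma \ref{max} applies to the sums over $j$ of the right sides. The sum for $i=0$ is $0$-regular, so its $L^p$ quasi-norm is $\lesssim\|a\|_\bx$ and it is finite everywhere. In case (i) this gives $\sum_j\cG_0^1a_j(e)<\infty$, which is the asserted convergence. So in both cases $W_t$ and $P_{1/2}$ may be applied termwise, and the estimates follow.
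\end{proof}

\section{Characterizations by finite differences}\label{s3}

Fix $m\ge1$. Fix $t_0\in(0,1]$ such that, for $1\le i\le m$, the map $y\mapsto y^i$ is a diffeomorphism from a neighbourhood of $\overline{B_{t_0}}$ onto its image. Every sufficiently small $t_0$ will do, and for $m=1$ one may take $t_0=1$. Then
\begin{equation}\label{power}
\int_{B_t}|g(xy^i)|\,dy\lesssim\int_{B(x,mt)}|g|\qquad(t\le t_0,\ 1\le i\le m).
\end{equation}
For measurable $f$ and $0<v\le\infty$ put
\[
\Omega_t^vf(x)=\Big(\fint_{B_t}|\D_y^mf(x)|^v\,dy\Big)^{1/v}\qquad(0<t\le t_0).
\]
By \eqref{power}, changing $f$ on a null set changes $\Omega^v_tf(x)$ only for $x$ in a null set. So we take $f$ to be Borel and finite-valued. Let $j_0$ be the least integer with $2^{1-j_0}\le t_0$, and set
\[
\sN_r(f)=\|f\|_p+\big\|(\Omega^r_{2^{-j}}f)_{j\ge j_0}\big\|_\bx ,
\]
the terms with $j<j_0$ being zero.

\subsection{From differences to smooth expansions}

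\begin{prop}\label{key}
Let $0<\alpha<m$ and $0<r<\min(1,p_*)$. If $f$ is measurable and $\sN_r(f)<\infty$, then $f$ is almost everywhere the sum of a smooth expansion whose majorant satisfies $\|a\|_\bx\lesssim\sN_r(f)$.
\end{prop}

\begin{proof}
With the notation of Lemma \ref{calc}(iii), let
\[
A_tg(x)=\sum_{i=1}^m(-1)^{i-1}\binom mi\E_tg(xy^i),\qquad\text{so that}\qquad g-A_tg=(-1)^m\E_t\D_y^mg .
\]
Let $L=2^\kappa$, where the integer $\kappa\ge1$ will be chosen in Step 3. For $h\ge0$ put $j_h=j_0+h\kappa$ and $s_h=2^{-j_h}$. We construct smooth functions $u_h$, starting from $u_0=0$, and control them through the $j_h$-regular functions
\[
\Lambda_h=C_0\bigg[L^{d/r}\,\cG^r_{j_h}(f-u_h)+L^{-m}\,\cG^\infty_{j_h}\Big(\sum_{l=m}^{m+n_0}\nabla^l_{s_h}u_h\Big)\bigg].
\]
The constant $C_0\ge1$ will be chosen in Step 1. Set
\[
\omega_0=\cG^r_{j_0}f,\qquad\omega_h=\cG^r_{j_h}(\Omega^r_{s_h}f)\quad(h\ge1).
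\]
By Lemma \ref{max} these functions are finite almost everywhere, and hence everywhere by regularity. In particular $\Lambda_0$ is finite.

Suppose that $u=u_h$ has been constructed and that $\Lambda=\Lambda_h$ is finite. Write $t=s_{h+1}$, $j=j_{h+1}$, $g=f-u$ and $\Omega=\Omega_t^rf$. In Steps 1 and 2 the implicit constants do not depend on $L$, $C_0$ or $h$. Note that $\Lambda(z)\approx\Lambda(x)$ for $z\in B(x,t)$. By Lemma \ref{calc}(i) and the definition of $\Lambda$,
\begin{equation}\label{state}
\nabla_t^lu\le\frac\Lambda{C_0}\quad(m\le l\le m+n_0),\qquad\fint_{B(x,t)}|g|^r\lesssim\Big(\frac{\Lambda(x)}{C_0}\Big)^r .
\end{equation}

\step1 We show that, if $C_0$ is large enough,
\begin{equation}\label{excess}
(|g|-\Lambda)_+\lesssim\Omega\qquad\text{everywhere}.
\end{equation}
Fix $x$. Since $\D_y^mg=\D_y^mf-\D_y^mu$,
\[
|g(x)|\le|\D_y^mf(x)|+\Gamma(y),\qquad\Gamma(y)=|\D_y^mu(x)|+2^m\sum_{i=1}^m|g(xy^i)| .
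\]
By \eqref{state} and Lemma \ref{calc}(ii),(iii), we have $\E_t\Gamma^r\lesssim(\Lambda(x)/C_0)^r$. Choose $C_0$ so that $\E_t\Gamma^r\le\Lambda(x)^r/3$. Lemma \ref{calc}(iii) also gives
\begin{equation}\label{EO}
\E_t|\D_y^mf(x)|^r\lesssim\Omega(x)^r .
\end{equation}
By Chebyshev's inequality, each of the events $\Gamma(y)\le\Lambda(x)$ and $|\D_y^mf(x)|\le C\,\Omega(x)$ has probability at least $2/3$. A point $y$ in both proves \eqref{excess}.

\step2 Split $g=\tilde g+b$, where $\tilde g=g$ on $\{|g|\le\Lambda\}$ and $\tilde g=\Lambda g/|g|$ elsewhere. Then $|\tilde g|\le\Lambda$, and $|b|\lesssim\Omega$ by \eqref{excess}. The function $\tilde f=u+\tilde g=f-b$ is locally bounded, and we define
\[
u_{h+1}=A_t\tilde f=A_tu+A_t\tilde g .
\]
Lemma \ref{calc}(iii) gives $\nabla_t^lA_t\tilde g\lesssim\Lambda$ for $l\le m+n_0$. Lemma \ref{calc}(ii) and \eqref{state} give $\nabla_t^lA_tu\lesssim\Lambda$ for $m\le l\le m+n_0$, and $\nabla_t^l(A_tu-u)\lesssim\Lambda$ for $0\le l\le n_0$. Therefore
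\begin{equation}\label{newder}
\nabla_t^lu_{h+1}\lesssim\Lambda\quad(m\le l\le m+n_0),\qquad\nabla_t^l(u_{h+1}-u_h)\lesssim\Lambda\quad(0\le l\le n_0).
\end{equation}

We estimate the new error by bounding $\D_y^m\tilde f$ in two ways. From $\tilde f=u+\tilde g$ we get $|\D_y^m\tilde f(x)|\lesssim\Lambda(x)$ for $y$ in the support of $\E_t$. From $\tilde f=f-b$, \eqref{EO} and Lemma \ref{calc}(iii) we get
\[
\E_t|\D_y^m\tilde f(x)|^r\lesssim\Xi(x)^r:=\Omega(x)^r+\fint_{B(x,t)}\Omega^r .
\]
Consequently, for every $\eps>0$,
\[
|f-u_{h+1}|\le|b|+\E_t|\D_y^m\tilde f|\lesssim\Xi+\Lambda^{1-r}\Xi^r\le\eps\Lambda+C_\eps\Xi .
\]
Now $\cG_j^r\Lambda\lesssim\Lambda$ by \eqref{fine}, and $\cG_j^r\Xi\lesssim\cG_j^r\Omega$ by Fubini's theorem. Thus
\begin{equation}\label{newerr}
\cG_j^r(f-u_{h+1})\lesssim\eps\Lambda+C_\eps\,\omega_{h+1}.
\end{equation}

\step3 Since $\cG_j^\infty\Lambda\le\Lambda$, estimates \eqref{newder} and \eqref{newerr} give
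\[
\Lambda_{h+1}\le C_1\big(\eps L^{d/r}+L^{-m}\big)\Lambda_h+C_{\eps,L}\,\omega_{h+1},
\]
with $C_1$ independent of $\eps$, $L$ and $h$. In particular $\Lambda_{h+1}$ is finite, and the construction continues.

Fix $\beta\in(\alpha,m)$. Choose first $L$ and then $\eps$ so that $C_1(\eps L^{d/r}+L^{-m})\le L^{-\beta}$. By induction,
\[
\Lambda_h\lesssim\sum_{i=0}^h2^{-\beta(j_h-j_i)}\omega_i .
\]
Put $f_{j_h}=u_{h+1}-u_h$ and $a_{j_h}=C\Lambda_h$, and let all other $f_j$ and $a_j$ be zero. As $\beta>\alpha$, Lemma \ref{max} gives $\|a\|_\bx\lesssim\sN_r(f)$. By \eqref{newder} and Lemma \ref{calc}(i), $(f_j)$ is a smooth expansion with majorant $a$.

It remains to identify its sum $\lim u_h$. Integrating the second inequality in \eqref{state} over $x\in B_{R+1}$ gives
\[
\int_{B_R}|f-u_h|^r\lesssim\int_{B_{R+1}}\Lambda_h^r\lesssim_R\|\Lambda_h\|_p^r\longrightarrow0
\]
for every $R$. So the sum equals $f$ almost everywhere.
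\end{proof}

\subsection{The Triebel--Lizorkin norm}
For $0<v\le\infty$ define
\[
\sS(f)=\big\|\one_{\{t\le t_0\}}\,\Omega_t^vf\big\|_{\mathbf F}.
\]
When $p<\infty$, this reads
\[
\sS(f)=\bigg\|\bigg(\int_0^{t_0}t^{-\alpha q}\Big(\fint_{B_t}|\D_y^mf|^v\,dy\Big)^{q/v}\frac{dt}t\bigg)^{1/q}\bigg\|_p .
\]
For $m=v=t_0=1$, the substitution $y\mapsto y^{-1}$ turns it into the functional of \cite[Theorem 3.1]{BPV2}.

\begin{thm}\label{thmF}
Let $m\ge1$, $\alpha>0$ and $p,q,v\in(0,\infty]$. The following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle d\Big(\frac1{\min(p,q)}-\frac1{\max(v,1)}\Big)<\alpha<m$.
\item[(b)] Every measurable $f$ with $\|f\|_p+\sS(f)<\infty$ is locally integrable and defines an element of $F^{p,q}_\alpha$, every element of $F^{p,q}_\alpha$ arises in this way, and
\[
\|f\|_{F^{p,q}_\alpha}\approx\|f\|_p+\sS(f).
\]
\item[(c)] This equivalence of quasi-norms holds for all $f\in C_c^\infty(G)$.
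\end{itemize}
\end{thm}

\begin{proof}
Clearly (b) implies (c). That (c) implies (a) is proved in Section \ref{s4}. Here we show that (a) implies (b). Since $\alpha>0$, condition (a) says that $\sigma<\alpha<m$ and $\alpha>d/p_*-d/v$.

\step1 Assume only that $0<\alpha<m$ and $\alpha>d/p_*-d/v$. We show that the sum $f$ of a smooth expansion with majorant $a$ satisfies
\begin{equation}\label{upperF}
\|f\|_p+\sS(f)\lesssim\|a\|_\bx .
\end{equation}
Let $t\in I_i$ and $|y|<t$. We have
\begin{equation}\label{Dcoarse}
|\D_y^mf_j(x)|\lesssim2^{(j-i)m}a_j(x)\qquad(j\le i).
\end{equation}
For bounded $i-j$ this follows from the regularity of $a_j$. Otherwise $i$ is large, so $y=\exp Y$ with $\|Y\|_{2^{-i}}\lesssim1$ by (H2). Then $\|Y\|_{2^{-j}}\lesssim2^{j-i}$, and Lemma \ref{calc}(ii) applies.

Choose $r<p_*$ with $r\le v$ and $d(1/r-1/v)<\alpha$. For $t\le t_0$ and $j>i$, \eqref{power} and \eqref{coarse} give
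\[
\Omega_t^vf_j\lesssim a_j+\cG_i^va_j\lesssim a_j+2^{(j-i)d(1/r-1/v)}\,\cG_i^ra_j .
\]
The power $\min(v,1)$ of $\Omega_t^v$ is subadditive. Hence $\Omega_t^vf\lesssim_\eps\sum_j2^{\eps|i-j|}\Omega_t^vf_j$ almost everywhere, for every $\eps>0$. Take $\eps$ small and use $a_j\lesssim\cG_j^ra_j$ in \eqref{Dcoarse}. Then Lemma \ref{max} and \eqref{Lp} give \eqref{upperF}.

\step2 Let $f\in F^{p,q}_\alpha$, and expand it by Proposition \ref{analysis}. By Proposition \ref{synthesis}(i), $f$ is the locally integrable function $\sum f_j$. Then \eqref{upperF} gives $\|f\|_p+\sS(f)\lesssim\|f\|_{F^{p,q}_\alpha}$.

\step3 Let $0<r<\min(1,p,q,v)$. For $t\in I_j$ and $j\ge j_0$ we have $\Omega^r_{2^{-j}}f\lesssim\Omega_t^vf$. By \eqref{disc}, for every $\alpha>0$,
\begin{equation}\label{NS}
\sN_r(f)\lesssim\|f\|_p+\sS(f).
\end{equation}
If the right side is finite, Propositions \ref{key} and \ref{synthesis}(i) show that $f$ is locally integrable, belongs to $F^{p,q}_\alpha$, and satisfies $\|f\|_{F^{p,q}_\alpha}\lesssim\sN_r(f)$.
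\end{proof}

\subsection{The Besov norm}
Define
\begin{align*}
\sA(f)&=\bigg(\int_{B_1}\Big(\frac{\|\D_y^mf\|_p}{|y|^\alpha}\Big)^q\frac{dy}{V(|y|)}\bigg)^{1/q},\\
\sM(f)&=\bigg(\int_0^1\Big(t^{-\alpha}\sup_{|y|<t}\|\D_y^mf\|_p\Big)^q\frac{dt}t\bigg)^{1/q}.
\end{align*}
For $m=1$, $\sA$ is the functional of \cite[Theorem 3.2]{BPV2}.

\begin{thm}\label{thmB}
Let $m\ge1$, $\alpha>0$ and $p,q\in(0,\infty]$. Statements {\rm(b)} and {\rm(c)} of Theorem \ref{thmF}, with $B^{p,q}_\alpha$ in place of $F^{p,q}_\alpha$ and with either $\sA$ or $\sM$ in place of $\sS$, are each equivalent to
\[
d\Big(\frac1p-1\Big)<\alpha<m .
\]
\end{thm}

\begin{proof}
Necessity is proved in Section \ref{s4}. We prove sufficiency.

\step1 Let $0<\alpha<m$, and let $f$ be the sum of a smooth expansion with majorant $a$. Put $\vartheta=\min(1,p)$. By \eqref{Dcoarse} and the boundedness of right translations, for $|y|<t\in I_i$,
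\[
\|\D_y^mf\|_p^\vartheta\lesssim\sum_j\big(\min(1,2^{(j-i)m})\|a_j\|_p\big)^\vartheta .
\]
Convolution with a geometrically decaying sequence is bounded on $\ell^{q/\vartheta}$. Together with \eqref{Lp}, this gives
\begin{equation}\label{upperB}
\|f\|_p+\sM(f)\lesssim\|a\|_\bx .
\end{equation}

\step2 Let $\alpha>0$ and $0<r<\min(1,p,q)$. We claim that
\begin{equation}\label{NA}
\sN_r(f)\lesssim\|f\|_p+\sA(f)\lesssim\|f\|_p+\sM(f).
\end{equation}
The second inequality follows by splitting $B_1$ into dyadic annuli and bounding the outermost one by $\|f\|_p$. For the first, the inequalities of Minkowski and H\"older give
\[
\|\Omega^r_{2^{-j}}f\|_p\le\Big(\fint_{B_{2^{-j}}}\|\D_y^mf\|_p^q\,dy\Big)^{1/q}.
\]
This suffices if $q=\infty$. If $q<\infty$, sum the $q$-th powers with weights $2^{j\alpha q}$ and use $\sum_{2^{-j}>|y|}2^{j(\alpha q+d)}\lesssim|y|^{-\alpha q}/V(|y|)$.

\step3 If $\sigma<\alpha<m$, we conclude as in the proof of Theorem \ref{thmF}. We combine \eqref{upperB} and \eqref{NA} with Propositions \ref{analysis}, \ref{synthesis}(i) and \ref{key}.
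\end{proof}

\section{Sharpness of the range}\label{s4}

We show that, outside the stated ranges, the quasi-norms are not equivalent on $C_c^\infty(G)$. In this section $c$ and $C$ are small and large positive constants. We need an inequality of Nash type.

\begin{lem}\label{nash}
Let $K\ge1$. Suppose that $|\int g\,d\lambda|\gtrsim t^d$ and $\nabla_t^lg(x)\lesssim_le^{-N|x|/t}$ for all $l$. If $t\le c$, then $|(t^\nu\cL)^Kg|\gtrsim1$ on a subset of $B_{Ct}\setminus B_{ct}$ of measure $\gtrsim t^d$.
\end{lem}

\begin{proof}
The hypotheses give $\|g\|_\infty\gtrsim1$ and $\int|g|\,d\lambda\lesssim t^d$. Apply \eqref{taylor} with $K$ in place of $k$, $\tau=0$ and $T=(Rt)^\nu\le1$. By (H3),
\[
\|g\|_\infty\lesssim R^{-d}+R^{\nu K}\|g_1\|_\infty,\qquad g_1=(t^\nu\cL)^Kg .
\]
Taking $R$ large but fixed, we get $\|g_1\|_\infty\gtrsim1$. Also $|g_1|+\nabla_t^1g_1\lesssim e^{-N|x|/t}$. By Lemma \ref{calc}(ii), $|g_1|\gtrsim1$ on a ball of radius $\approx t$ contained in $B_{Ct}$. Remove $B_{ct}$ from this ball.
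\end{proof}

Let $\varphi_s(x)=\E_{s/4}\one_{B_{s/2}}(xy)$. This function is nonnegative, is supported in $B_s$, equals $1$ on $B_{s/4}$, and satisfies $\nabla_s^l\varphi_s\lesssim1$. Fix $K\ge1$ with $\alpha+\nu K>\sigma$, and put $\zeta_s=(s^\nu\cL)^K\varphi_s$. We treat simultaneously the two triples
\[
(T_t,\phi_s,\gamma)=(\Omega_t^v,\zeta_s,v)\qquad\text{and}\qquad(T_t,\phi_s,\gamma)=(|W_t\,\cdot\,|,\varphi_s,1).
\]

\begin{lem}\label{bump}
If $Cs\le t\le c$, then for both triples $T_t\phi_s\gtrsim(s/t)^{d/\gamma}$ on a set $E_{s,t}\subset B_{Ct}\setminus B_{ct}$ of measure $\gtrsim t^d$. Moreover, if $t\le c$ and $\phi\ge0$ is a test function supported in $B_t$, then $|W_t\phi|\gtrsim t^{-d}\int\phi\,d\lambda$ on such a set.
\end{lem}

\begin{proof}
The last assertion follows from Lemma \ref{nash} with $K=k$ and $g=t^dP_{t^\nu}\phi/\int\phi\,d\lambda$, whose hypotheses hold by (H3) and (H4). It contains the claim for the second triple.

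For the first triple, Lemma \ref{nash} shows that $|\zeta_s|\gtrsim1$ on a subset of $B_s$ of measure $\gtrsim s^d$. Let $x\in B_{t/2}\setminus B_{ct}$ and $xy\in B_s$, with $t/s$ large. Then $t\lesssim|y|<t$, and (H2) gives $|y^{i-1}|\gtrsim t$ for $2\le i\le m$. So $xy^i\notin B_s$ for $0\le i\le m$, $i\ne1$. Hence $|\D_y^m\zeta_s(x)|=m|\zeta_s(xy)|$, and $\Omega_t^v\zeta_s(x)\gtrsim(s/t)^{d/v}$.
\end{proof}

\begin{lem}\label{large}
Let $X=F^{p,q}_\alpha$, take either triple, and suppose that $0<\alpha\le d/p_*-d/\gamma$. There are finite sums $f=\sum c_{z,j}\,\phi_{2^{-j}}(z^{-1}\cdot)$ for which $\|\one_{\{t\le t_0\}}T_tf\|_{\mathbf F}$ is arbitrarily large, while the expansions $f_j=\sum_zc_{z,j}\,\varphi_{2^{-j}}(z^{-1}\cdot)$ have majorants with $\|a\|_\bx\lesssim1$.
\end{lem}

\begin{proof}
\step1 Suppose $p\le q$, so that $p=p_*<\infty$. Take $f=s^{\alpha-d/p}\phi_s$ with $s=2^{-j}$. Condition \eqref{rough} holds with $c_j=Cs^{\alpha-d/p}\one_{B_{2s}}$, so $\|a\|_\bx\lesssim1$. If $x\in E_{s,t}$, then $t$ lies in an interval about $|x|$ of bounded logarithmic length. H\"older's inequality on this interval and Lemma \ref{bump} give
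\[
\|\one_{\{t\le t_0\}}T_tf\|_{\mathbf F}^p\gtrsim\int_{Cs}^c\int_{B_{Ct}\setminus B_{ct}}(t^{-\alpha}T_tf)^p\,dx\,\frac{dt}t\gtrsim\int_{Cs}^c\Big(\frac ts\Big)^{d-p(\alpha+d/\gamma)}\frac{dt}t .
\]
The exponent is nonnegative, so this tends to infinity as $s\to0$.

\step2 Suppose $q<p$. Let $R$ be large and $J=[\eps R^d]$, where $\eps$ is a small constant. Let $s_1$ be a power of $1/2$, sufficiently small in terms of $R$, and let $s_{h+1}=s_h^2$. For $h=1,\dots,J$ in turn, choose a maximal $Rs_h$-separated subset $Z_h$ of
\[
B_1\setminus\bigcup_{h'<h}\ \bigcup_{z\in Z_{h'}}B(z,4s_{h'}).
\]
By separation, $\#Z_h\lesssim(Rs_h)^{-d}$. The removed set therefore has measure $\lesssim JR^{-d}\le\eps$, which we make less than $V(1)/2$. By maximality, $\#Z_h\approx(Rs_h)^{-d}$. Define
\[
f=\sum_{h=1}^Js_h^\alpha\sum_{z\in Z_h}\phi_{s_h}(z^{-1}\cdot).
\]
All the balls $B(z,2s_h)$, $z\in Z_h$, $1\le h\le J$, are pairwise disjoint. So \eqref{rough} holds with a sequence such that $\sum_j(2^{j\alpha}c_j)^q\lesssim\one_{B_2}$, and $\|a\|_\bx\lesssim1$.

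Let $z\in Z_h$, $Cs_h\le t\le\sqrt R\,s_h$ and $x\in zE_{s_h,t}$. The term of $f$ centred at $z$ contributes to $T_tf(x)$ an amount
\[
\gtrsim s_h^\alpha(s_h/t)^{d/\gamma}\ge s_h^\alpha R^{-d/(2\gamma)} .
\]
For the other terms we use two bounds. We always have $T_tg\lesssim\|g\|_\infty$. If $\supp g$ has distance at least $\varrho>mt$ from $x$, then $T_tg(x)\lesssim e^{-\varrho/t}\|g\|_\infty$.

The terms with $h'>h$ have a sum bounded by $Cs_h^{2\alpha}$. The other terms with $h'=h$ have a sum bounded by $Cs_h^\alpha$ and supported at distance at least $Rs_h/2$ from $x$. The terms with $h'<h$ have a bounded sum, supported at distance at least $\sqrt{s_h}$ from $x$. Together they contribute
\[
\lesssim s_h^{2\alpha}+s_h^\alpha e^{-\sqrt R/2}+e^{-1/\sqrt{Rs_h}} .
\]
This is negligible if $R$ is large and then $s_1$ is small. Hence $T_tf(x)\gtrsim s_h^\alpha(s_h/t)^{d/\gamma}$.

The sets $zE_{s_h,t}$, $z\in Z_h$, are disjoint, and so are the intervals $[Cs_h,\sqrt R\,s_h]$. Therefore
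\[
\int_{B_2}\int_0^{t_0}(t^{-\alpha}T_tf)^q\,\frac{dt}t\,dx\gtrsim\sum_{h=1}^JR^{-d}\int_{Cs_h}^{\sqrt Rs_h}\Big(\frac t{s_h}\Big)^{d-q(\alpha+d/\gamma)}\frac{dt}t\gtrsim\log R .
\]
The left side is $\lesssim\|\one_{\{t\le t_0\}}T_tf\|_{\mathbf F}^q$. This follows from H\"older's inequality if $p<\infty$, and from covering $B_2$ by unit balls if $p=\infty$.
\end{proof}

\begin{proof}[Proof of necessity in Theorems \ref{thmF} and \ref{thmB}]
\step1 Let $X=F^{p,q}_\alpha$ and $\alpha<m$, and suppose that (a) fails.

If $\alpha\le d/p_*-d/v$, apply Lemma \ref{large} to the first triple. Then $\sS(f)$ is arbitrarily large, while $\|f\|_X\lesssim1$ by Proposition \ref{synthesis}(ii).

Otherwise $d/p_*-d/v<\alpha\le d/p_*-d$, and we use the second triple. Then $\|f\|_X$ is arbitrarily large, while $\|f\|_p+\sS(f)\lesssim1$ by \eqref{upperF}. In both cases (c) fails.

\step2 Let $X=B^{p,q}_\alpha$, $\alpha<m$ and $0<\alpha\le\sigma=d/p-d$. Take
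\[
f=\sum_{j=J}^{2J}2^{jd}\varphi_{2^{-j}} .
\]
By \eqref{rough}, \eqref{upperB} and \eqref{NA}, the quantity $\|f\|_p+\sA(f)+\sM(f)$ is $\lesssim J^{1/q}$ if $\alpha=\sigma$, and $\lesssim1$ if $\alpha<\sigma$. On the other hand $\int f\,d\lambda\approx J$, so Lemma \ref{bump} gives $\|W_tf\|_p\gtrsim Jt^\sigma$ for $2^{-J}\le t\le c$. Thus, for large $J$, $\|f\|_X\gtrsim J^{1+1/q}$ if $\alpha=\sigma$, and $\|f\|_X\gtrsim J$ if $\alpha<\sigma$. The quasi-norms are not equivalent.

\step3 Let $\alpha\ge m$, in either scale. By \eqref{NS} and \eqref{NA}, it suffices to disprove $\sN_r(f)\lesssim\|f\|_X$ on $C_c^\infty$ for small $r$.

Let $f\in C_c^\infty$. For $Y=\sum c_iY_i$ put $Y'=\sum_{w_i=1}c_iY_i$. By \eqref{Dint}, $t^{-m}\D^m_{\exp\theta_tY}f\to(Y')^mf$ as $t\to0$, uniformly on $G$ and for $Y\in\supp\psi$. Now $(Y')^mf(x)$ is a polynomial of degree at most $m$ in the $c_i$, and the coefficient of $c_1^m$ is $Y_1^mf(x)$. All quasi-norms on this space of polynomials are equivalent. So \eqref{EO} gives
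\[
t^{-m}\Omega_t^rf\ge c\,|Y_1^mf|-o(1)\qquad\text{uniformly as }t\to0 .
\]
If $\alpha>m$ or $q<\infty$, it follows that $\sN_r(f)=\infty$ whenever $Y_1^mf\not\equiv0$, although $f\in X$.

If $\alpha=m$ and $q=\infty$, it follows that $\|Y_1^mf\|_p\lesssim\sN_r(f)$. Choose local coordinates $x_1,\dots,x_n$ whose range contains $Q=[-\pi,\pi]^n$ and in which $Y_1$ is a constant multiple of $\partial/\partial x_1$. Let $\eta$ be a test function supported in this chart and equal to $1$ on $Q$, and put
\[
f=\sum_{j=1}^Jf_j,\qquad f_j=2^{-jm}\eta\,e^{\mathrm i2^jx_1}.
\]
By Lemma \ref{calc}(i), $\nabla^l_{2^{-j}}f_j\lesssim2^{-jm}\one_{\supp\eta}$. As $\nu k>m$, (H3) gives
\[
|W_tf(x)|\lesssim e^{-N|x|}\sum_j2^{-jm}\min\big(1,(2^jt)^{\nu k}\big)\lesssim t^me^{-N|x|},
\]
and also $|P_{1/2}f(x)|\lesssim e^{-N|x|}$. Hence $\|f\|_X\lesssim1$.

On $Q$, $Y_1^mf$ is a fixed nonzero multiple of $S=\sum_{j\le J}e^{\mathrm i2^jx_1}$. The mean of $|S|^2$ over a period is $J$, and that of $|S|^4$ is at most $2J^2$. By H\"older's inequality, $\|Y_1^mf\|_p\gtrsim\sqrt J$. This completes the proof.
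\end{proof}

\section{A density result}\label{s5}

For $p,q\ge1$, versions of the following statement are in \cite{BPV2,BCP}. Smooth expansions give it for smaller exponents as well, with no assumption on the growth of $G$.

\begin{cor}
Let $\alpha>\sigma$. The space $X$ does not depend on $k$, nor on the choice of $\cL$ for the given filtration. If $p,q<\infty$, then $C_c^\infty(G)$ is dense in $X$.
\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{thmF} and \ref{thmB} with $m>\alpha$ and $v=1$.

Let $f\in X$, and write $f=\sum f_j$ as in Proposition \ref{analysis}. The test function $\eta_R(x)=\E_1\one_{B_R}(xy)$ equals $1$ on $B_{R-1}$, and its left-invariant derivatives are bounded uniformly in $R$. The function $f-\sum_{j\le R}\eta_Rf_j$ is the sum of the terms $(1-\eta_R)f_j$ for $j\le R$ and $f_j$ for $j>R$. These satisfy \eqref{rough} with $c_j=Ca_j\one_{\{|x|\ge R-2\}}$ for $j\le R$, and $c_j=Ca_j$ for $j>R$. By dominated convergence $\|c\|_\bx\to0$ as $R\to\infty$, and Proposition \ref{synthesis}(i) concludes the proof.
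\end{proof}

\section{Final remarks and open problems}\label{s6}

For $p,q\ge1$ and $v=1$, both characterizations hold exactly when $0<\alpha<m$. In particular, the Triebel--Lizorkin characterization of \cite{BPV2} extends to every smoothness, to $p=1$, and to $q=1$ and $q=\infty$.

The condition on $t_0$ serves only to ensure \eqref{power}, since on a general group the power maps may degenerate away from the identity. It does not appear in the statement of Theorem \ref{thmB}.

When $p=\infty>q$, Theorem \ref{thmF} concerns the Carleson quasi-norm. We make no claim about the space defined in \cite{BPV,BPV2} by an $L^\infty(L^q)$ norm. Finally, in setting (A) one may ask for the exact range in which the differences $\D^m_{\exp sX_j}$ along the $\ell$ given vector fields alone characterize $F^{p,q}_\alpha$. We have not addressed this question.

\end{document}
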